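# Tight Height–Size Trade-offs for Weak Alternating Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak alternating automata are a standard representation of temporal specifications. Their *height* measures how often a run can switch between accepting and rejecting states. Height two suffices for every ω-regular language, but the cost in states has been open. The known upper bounds are (a) single exponential for very weak automata, which correspond to LTL, and (b) doubly exponential in general. No lower bound was known. We determine the cost for every target height $h\ge2$. (1) Reducing an $n$-state automaton to height $h$ costs $2^{\Theta(n/h)}$ states, up to a factor $O(n)$. (2) For all fixed $H>h$, reducing height $H$ to height $h$ costs $\Theta(n^{\lceil (H-1)/(h-1)\rceil})$ states. In particular, removing a single level is quadratic at every level. The lower bounds hold for very weak automata over three letters. It follows that alternating Büchi automata have height-two normal forms of single-exponential size, and that normalizing LTL requires exponentially many subformulas.

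## 1 Introduction

This paper gives matching upper and lower bounds for normal forms of alternating automata on infinite words.

*Weak alternating automata.* An alternating automaton is weak if no cycle contains both an accepting and a rejecting state [12]. It is very weak if its only cycles are self-loops. Very weak automata have the expressive power of Linear Temporal Logic (LTL), and weak automata recognize all ω-regular languages [8].

*Height and normal forms.* An automaton has height at most $h$ if every path switches between accepting and rejecting states at most $h-1$ times. For very weak automata, height $h$ corresponds to the class $\Delta_h$ of LTL formulas with at most $h-1$ alternations between strong and weak temporal operators [2, 13, 16]. The Normalization Theorem of Chang, Manna and Pnueli [3] says that every LTL formula has an equivalent in $\Delta_2$. Likewise, every weak automaton has an equivalent of height two [5, 6].

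*Significance of small height.* Normal forms of height two matter for two reasons.

1. They describe a specification as a Boolean combination of recurrence and persistence properties, the basic classes of the safety–progress hierarchy.
2. They can be determinized by simple subset constructions [5]. The resulting translation is used in the synthesis tool Strix [5, 10]. The normal form also underlies a recent reduction of LTL to finite-trace reasoning [19].

*Previous results.* We measure an automaton by its number $n$ of states.

- *Very weak automata and LTL.* The original normalization procedure is non-elementary. Sickert and Esparza [16] and Esparza, Rubio and Sickert [5] gave single-exponential procedures for LTL. For very weak automata these yield $2^{O(n|\Sigma|)}$ states, where $\Sigma$ is the alphabet.
- *Weak and Büchi automata.* The known route to height two passes through a deterministic Rabin automaton [5]. By [11, 15] it costs $2^{2^{O(n)}}$ states.

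*Open questions.* Esparza, Rubio and Sickert point out that no lower bound on the blow-up of normalization is known [5, Section 1]. Three questions arise.

- *Question 1.* Is an exponential blow-up necessary?
- *Question 2.* Is a single exponential sufficient for all weak automata, and thus beyond LTL?
- *Question 3.* What is the cost of reaching a height other than two?

**Table 1.** States needed to reduce the height. In the last row, $H$ and $h$ are fixed.

| source | target height | previous upper bound | Theorems 1–3 |
|---|---|---|---|
| very weak | $2$ | $2^{O(n\lvert\Sigma\rvert)}$ | $2^{\Theta(n)}$ |
| weak, Büchi, co-Büchi | $2$ | $2^{2^{O(n)}}$ | $2^{\Theta(n)}$ |
| weak | $h$ | as for height 2 | $2^{\Theta(n/h)}$, up to a factor $O(n)$ |
| weak of height $H$ | $h<H$ | as for height 2 | $\Theta(n^{\lceil (H-1)/(h-1)\rceil})$ |

*Our contributions.* We answer all three questions for automata (see Table 1).

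- First, we give a construction that reduces any weak automaton to height $h$ with at most $18n\cdot2^{n/(h-1)}$ states. From height $H$, it needs only $O(n^{\lceil(H-1)/(h-1)\rceil})$ states. It avoids determinization and preserves very weakness. For $h=2$ it extends to Büchi and co-Büchi automata.
- Second, we prove matching lower bounds with one family of very weak automata. Thus polynomial size is always achievable exactly when $h=\Omega(n/\log n)$, and every level of the height hierarchy saves a quadratic number of states. For LTL, the family shows that the exponential bound of [16] on the number of distinct subformulas is optimal.

*Other related works.* Kupferman and Vardi [8] translate Büchi automata into weak automata of quadratic size and linear height. Translations from parity automata are given in [1, 4].

Our upper bound combines two known ideas. Guessing the limit behavior of a word is the basis of [5, 16]. Certifying falsity by exhibiting a known number of true facts is the inductive counting of Immerman [7] and Szelepcsényi [17]. We also evaluate weak automata from right to left, as in [14]. Our lower bound refines the counting of alternations along chains, which goes back to Markov [9] for circuits and to Wagner [18] for ω-regular languages. The refinement uses a Zimin-word construction and is what rounds the exponent up.

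## 2 Preliminaries

### 2.1 Basic Definitions

*Alternating Automata.* An alternating automaton is a tuple $(\Sigma,Q,\theta_0,\delta,\alpha)$ with $\alpha\subseteq Q$. The initial condition $\theta_0$ and the transitions $\delta(q,a)$ are positive Boolean formulas over $Q$, with constants allowed. The *transition graph* has an edge from $q$ to every state that occurs in some $\delta(q,a)$.

*Acceptance.* A word $w=a_0a_1\dots$ defines a game between Eve and Adam. From $(q,i)$ they evaluate $\delta(q,a_i)$, with Eve choosing at disjunctions and Adam at conjunctions. The constant true is a win for Eve, and false is a win for Adam. On reaching a state $q'$, the play continues from $(q',i+1)$.

Under the Büchi condition, Eve wins an infinite play if it visits $\alpha$ infinitely often. Under the co-Büchi condition, she wins if it visits $\alpha$ finitely often. The word is accepted if the set of states $q$ such that Eve wins from $(q,0)$ satisfies $\theta_0$.

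*Weak Automata and Height.* A Büchi automaton is *weak* if every cycle of its transition graph lies inside $\alpha$ or outside $\alpha$. It is *very weak* if all simple cycles are self-loops. Its *height* is one plus the largest number of switches between $\alpha$ and $Q\setminus\alpha$ along a path. These conventions follow [5].

We write $\mathrm{Inf}(w)$ for the set of letters that occur infinitely often in $w$. A property holds *eventually* if it holds at all but finitely many positions.

### 2.2 Stratified Systems

It is convenient to replace the two kinds of states by least fixed points and negation.

**Definition 1.** A *system* with $h$ strata over $\Sigma$ consists of:

- a finite set $X=X_1\uplus\dots\uplus X_h$ of variables;
- for each $x\in X_j$ and $a\in\Sigma$, a Boolean function $f_{x,a}$ of $X_1\cup\dots\cup X_j$ that is monotone in $X_j$;
- a Boolean output function $\theta$ of $X$.

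We identify assignments with subsets of $X$. On a word $a_0a_1\dots$, the *valuation* $\nu_0,\nu_1,\ldots\subseteq X$ is defined stratum by stratum. Given the lower strata, the values of $X_j$ are the least solution of

$$x\in\nu_i\iff f_{x,a_i}(\nu_{i+1})\qquad(x\in X_j,\ i\ge0).$$

The word is accepted if $\theta(\nu_0)$ holds.

Let $F_a(Z)=\{x\mid f_{x,a}(Z)\}$, and let $F_{a_1\dots a_k}=F_{a_1}\circ\dots\circ F_{a_k}$. The first stratum depends only on itself. We write $G_u$ for the restriction of $F_u$ to $X_1$, which is a monotone map. We use three standard facts.

- **(S1)** $\nu_i=F_{a_i}(\nu_{i+1})$ for all $i$.
- **(S2)** Let $U$ be a subset of one stratum and $p$ a position. Fix all other variables to their values in $\nu$. Then the values of $U$ at positions $\ge p$ are the least solution of their own equations at these positions.
- **(S3)** The set $\nu_0\cap X_1$ is the limit of the increasing sequence $G_{a_0\dots a_{t-1}}(\emptyset)$, $t\ge 0$.

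Fact (S2) follows from the Knaster–Tarski theorem, since a smaller solution for $U$ would give a smaller pre-fixed point for the whole stratum. Fact (S3) is Kleene iteration.

*Formulas.* We represent $f_{x,a}$ by the disjunction of its prime implicants. This formula mentions only variables on which $f_{x,a}$ depends, and it negates only variables of lower strata. We write $\bar f_{x,a}$ for its negation in negation normal form. A system is *acyclic* if the dependencies between its variables have no cycles other than self-loops.

**Lemma 1.**

1. A weak automaton with $n$ states and height $h$ has an equivalent system with $n$ variables and $h$ strata.
2. A system with $n$ variables and $h$ strata has an equivalent weak automaton with $2n$ states and height at most $h$.

Under both translations, very weak automata correspond to acyclic systems.

*Proof.* (1) Let the level of a state be one plus the largest number of switches on a path from it. Transitions never increase the level, and every switch decreases it. These are the only properties of levels that we use.

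Let $X_j$ consist of the states of level $j$. The variable $q$ will say that Eve wins from $q$ if $q\notin\alpha$, and that Adam wins from $q$ if $q\in\alpha$. Accordingly, obtain $f_{q,a}$ from $\delta(q,a)$ by negating all states of $\alpha$, and then negating the whole formula if $q\in\alpha$. This function is monotone in the stratum of $q$. Obtain $\theta$ from $\theta_0$ by negating all states of $\alpha$.

A play that stays on the level of $q$ forever is lost by the player associated with $q$. That player must therefore reach a winning constant, or a winning position of lower level, in finitely many steps. The winning region of this reachability game is the least solution of the equations. The claim follows by induction on the level.

(2) Take a rejecting state $x^+$ and an accepting state $x^-$ for each variable $x$. Their transitions are $f_{x,a}$ and $\bar f_{x,a}$, with every literal $y$ replaced by $y^+$ and every literal $\neg y$ by $y^-$. Translate $\theta$ in the same way. Transitions never lead to a higher stratum, and every switch leads to a lower one. So the automaton is weak and has height at most $h$. By the argument for (1), Eve wins from $(x^+,i)$ iff $x\in\nu_i$, and from $(x^-,i)$ iff $x\notin\nu_i$.

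Neither translation creates new cycles, which gives the last claim. ∎

**Lemma 2 (Substitution).** Let $S$ be a system over $\Sigma$, and let $\eta$ map each letter of an alphabet $\Lambda$ to a nonempty word over $\Sigma$, called a block. There is a system over $\Lambda$ with the same strata that accepts $w$ iff $S$ accepts $\eta(w)$. If the first stratum of $S$ has one fixed value at all block starts of all words $\eta(w)$, then this stratum can be deleted.

*Proof.* Use $F_{\eta(b)}$ as the transition map of $b$. Its $X_j$-part depends only on the strata up to $j$ and is monotone in $X_j$, because composition preserves these properties.

Assume that the strata below $j$ agree at block starts. The values of $X_j$ inside a block are monotone functions of its values at the start of the next block. Hence restriction to block starts is an order isomorphism between the solutions for $X_j$ in the two systems, and the least solutions correspond. Finally, a constant stratum can be replaced by its value. ∎

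## 3 Reducing the Height

We first show how to replace a group of consecutive strata by one stratum that is correct from some position on. We then add a final stratum that recovers the values at position $0$, and we count the variables.

*Key Idea.* Negation forces a new stratum because a least fixed point derives only positive facts. Suppose, however, that we know the largest number $c$ of variables of a stratum that are true simultaneously infinitely often. At a late position, $c$ true variables certify that all others are false. By (S1), this information propagates to the left. So both truth and falsity can be derived by one least fixed point. We make one copy of the group for each guess of these numbers, and the next stratum selects the right copy.

*Groups and Guesses.* Let $S$ be a system with $n$ variables and nonempty strata $X_1,\dots,X_H$, where $H\ge2$. Partition $X_1,\dots,X_{H-1}$ into $\ell$ *groups* of consecutive strata. All strata of a group except its last are called *counted*. The *limit profile* of a group on a word is the vector of the numbers

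$$\limsup_{i\to\infty}|\nu_i\cap X_j|,$$

where $X_j$ ranges over its counted strata.

For each group, fix a set of *guesses* that contains its limit profile on every word. Let $K$ be the largest size of these sets. Taking all vectors gives $\prod_j(|X_j|+1)$ guesses for a group.

We construct a system $T$ with strata $Y_1,\dots,Y_{\ell+1}$. Its valuation is denoted $\xi_0,\xi_1,\dots$.

### 3.1 Compressing the Groups

The stratum $Y_\gamma$ represents the $\gamma$-th group. For each variable $x$ of this group we also define a Boolean function $R_x$ of $Y_\gamma$, the *readout* of $x$. It is *correct* at position $i$ if $R_x(\xi_i)\Leftrightarrow x\in\nu_i$.

*Variables.* For each guess $c$, the stratum $Y_\gamma$ contains:

- a variable $x^c$ for every $x$ in the group;
- a variable $\bar x^c$ for every $x$ in a counted stratum of the group;
- variables $\mathit{reach}^c_j$ and $\mathit{over}^c_j$ for every counted stratum $X_j$ of the group.

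Let $\mathrm{Th}_k(U)$ be the monotone function which says that at least $k$ variables of $U$ are true. For $x$ in a counted stratum $X_j$, put

$$\mathit{No}^c_x=\bar x^c\vee \mathrm{Th}_{c_j}\bigl(\{y^c\mid y\in X_j\setminus\{x\}\}\bigr).$$

*Transitions.* For a formula $\varphi$ in negation normal form, define $\varphi^c$ by replacing its literals. For $y$ in an earlier group, replace $y$ by $R_y$ and $\neg y$ by $\neg R_y$. For $y$ in the current group, replace $y$ by $y^c$ and $\neg y$ by $\mathit{No}^c_y$. The transition functions on a letter $a$ are

$$
\begin{aligned}
x^c&:\ (f_{x,a})^c, &\qquad \mathit{reach}^c_j&:\ \mathit{reach}^c_j\vee \mathrm{Th}_{c_j}(\{y^c\mid y\in X_j\}),\\
\bar x^c&:\ (\bar f_{x,a})^c, &\qquad \mathit{over}^c_j&:\ \mathit{over}^c_j\vee \mathrm{Th}_{c_j+1}(\{y^c\mid y\in X_j\}).
\end{aligned}
$$

Only counted variables of the current group occur negated in these formulas, so the replacement is well defined. All functions are monotone in $Y_\gamma$.

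Thus $\mathit{reach}^c_j$ holds at $i$ iff at some later position at least $c_j$ of the variables $y^c$, $y\in X_j$, are true. The variable $\mathit{over}^c_j$ says the same for $c_j+1$. Finally, put

$$\mathit{Sel}^c=\bigwedge_j(\mathit{reach}^c_j\wedge\neg\mathit{over}^c_j),\qquad R_x=\bigvee_c(\mathit{Sel}^c\wedge x^c).$$

**Invariant 1.** For every word and every group constructed so far:

1. $\mathit{Sel}^c$ is eventually true if $c$ is the limit profile, and eventually false otherwise.
2. All readouts are eventually correct.

The next lemma describes when a copy is exact. We use it both to prove the invariant and to recover the initial position.

**Lemma 3.** Let $X_j$ be a stratum of a group, $c$ a guess for this group, and $p$ a position. Assume that:

- (a) the readouts of all earlier groups are correct at all positions $>p$;
- (b) for each stratum $X_k$ of the group with $k<j$, we have $|\nu_i\cap X_k|\le c_k$ for all $i>p$, with equality infinitely often.

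Then $x^c\in\xi_i\Leftrightarrow x\in\nu_i$ for all $i\ge p$ and all $x$ in the strata $X_k$ of the group with $k\le j$.

*Proof.* We use induction on $k$. For $k<j$ we prove in addition that

$$\mathit{No}^c_x(\xi_i)\iff x\notin\nu_i\qquad(x\in X_k,\ i>p).\tag{1}$$

By (a) and the induction hypothesis, every literal from a stratum below $k$ is replaced by a function that has the correct value at all positions $>p$. So at positions $\ge p$, the variables $x^c$ with $x\in X_k$ have the same equations as the variables of $X_k$. By (S2), they have the same values.

Now let $k<j$. If the threshold term of $\mathit{No}^c_x$ holds at $i>p$, then $\nu_i$ contains $c_k$ variables of $X_k$ other than $x$. By (b), this gives $x\notin\nu_i$. Consequently, making $\bar x^c$ true at $i\ge p$ exactly when $x\notin\nu_i$ solves the equations of these variables. By (S2), their actual values lie below this solution. This proves the implication from left to right in (1).

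For the converse, consider a position $i>p$ with $|\nu_i\cap X_k|=c_k$. There the threshold term holds for every $x\notin\nu_i$, so (1) holds at $i$. Moreover, suppose that (1) holds at $i+1$ for all $x\in X_k$. Then (S1) gives $\bar x^c\in\xi_i\Leftrightarrow x\notin\nu_i$, so (1) holds at $i$ whenever $i>p$. Since (b) provides infinitely many starting positions, (1) follows for all $i>p$. ∎

**Lemma 4.** Invariant 1 holds for all groups.

*Proof.* We use induction over the groups. Let $c^*$ be the limit profile of the current group. Choose $p$ such that, at all positions $i>p$, the earlier readouts are correct and $|\nu_i\cap X_k|\le c^*_k$ for each counted stratum $X_k$.

By Lemma 3, all variables $x^{c^*}$ have the correct values from $p$ on. Hence $\mathit{Sel}^{c^*}$ holds from $p$ on.

Let $c\ne c^*$, and let $j$ be the first index where they differ. Lemma 3 applies to $c$ and $j$, so the variables $x^c$ with $x\in X_j$ are correct from $p$ on. After any position $i\ge p$, the largest number of them that are simultaneously true is therefore $c^*_j$. If $c_j>c_j^*$, then $\mathit{reach}^c_j$ fails at $i$. If $c_j<c_j^*$, then $\mathit{over}^c_j$ holds at $i$.

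Thus only $c^*$ is selected from $p$ on, and the readouts are correct there. ∎

### 3.2 Recovering the Initial Position

Readouts can be wrong at early positions. We need a test that recognizes positions from which they can be trusted.

*Detecting Errors.* For $Z\subseteq Y_1\cup\dots\cup Y_{\ell-1}$, let $R(Z)$ be the set of variables $x$ in the first $\ell-1$ groups such that $R_x(Z)$ holds. Let $F^S_a$ be the transition map of $S$ on these groups, and let $F^T_a$ be that of $T$ on $Y_1\cup\dots\cup Y_{\ell-1}$. Add to $Y_\ell$ a variable $\mathit{err}$ with transition function

$$\mathit{err}\vee\bigl[\,R(F^T_a(Z))\ne F^S_a(R(Z))\,\bigr].$$

So $\mathit{err}$ holds at $i$ iff these readouts violate (S1) at some position $\ge i$.

From now on, $c$ ranges over the guesses of the last group. Put

$$\mathit{Ok}^c=\neg\mathit{err}\wedge\bigwedge_j\neg\mathit{over}^c_j.$$

Let $E^c_x$ be $x^c$ if $x$ is in the last group, and $R_x$ if $x$ is in an earlier group.

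**Lemma 5.** Let $c$ be the limit profile of the last group. Then $\mathit{Ok}^c$ holds eventually. If it holds at $p$, then $E^c_x(\xi_p)\Leftrightarrow x\in\nu_p$ for all $x\notin X_H$.

*Proof.* The first claim follows from Invariant 1 and (S1).

Suppose that $\mathit{Ok}^c$ holds at $p$. The readouts of the earlier groups satisfy (S1) from $p$ on, and they are eventually correct. By backward induction, they are correct at all positions $\ge p$. This is condition (a) of Lemma 3.

We establish (b) stratum by stratum. If it holds below a counted stratum $X_j$, then Lemma 3 shows that the copy of $X_j$ is correct from $p$ on. Since $\mathit{over}^c_j$ fails at $p$, we get $|\nu_i\cap X_j|\le c_j$ for all $i>p$. Equality holds infinitely often because $c$ is the limit profile. Applying Lemma 3 to the last stratum of the group completes the proof. ∎

*The Final Stratum.* For each guess $c$, the stratum $Y_{\ell+1}$ contains a variable $[x]^c$ for every $x\in X$, a variable $[\neg x]^c$ for every $x\notin X_H$, and two variables $u^c$ and $v^c$. For $x\notin X_H$, define

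$$P^c_x=[x]^c\vee(\mathit{Ok}^c\wedge E^c_x),\qquad P^c_{\neg x}=[\neg x]^c\vee(\mathit{Ok}^c\wedge\neg E^c_x).$$

For $x\in X_H$, define $P^c_x=[x]^c$. The transition functions of $[x]^c$ and $[\neg x]^c$ are $f_{x,a}$ and $\bar f_{x,a}$, with every literal $z$ replaced by $P^c_z$. The two remaining variables have the transition functions

$$u^c:\ u^c\vee\bigvee_j\neg\mathit{reach}^c_j,\qquad v^c:\ v^c\vee\bigwedge_j\neg\mathit{over}^c_j.$$

The output function of $T$ is

$$\bigvee_c\Bigl(\neg u^c\wedge v^c\wedge\theta\bigl(\{x\in X\mid [x]^c\}\bigr)\Bigr).$$

**Proposition 1 (Correctness).** The systems $S$ and $T$ accept the same words.

*Proof.* Once $\mathit{reach}^c_j$ or $\mathit{over}^c_j$ is false, it stays false. Therefore $\neg u^c\wedge v^c$ holds at position $0$ iff $\mathit{Sel}^c$ holds eventually. By Invariant 1, this happens exactly for the limit profile. Fix this guess $c$.

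Consider the variables $[x]^c$ and $[\neg x]^c$ with $x\notin X_H$. By Lemma 5, giving each of them the value of its literal in $\nu$ solves their equations. By (S2), none of them is ever true when its literal is false.

At a position where $\mathit{Ok}^c$ holds, all the corresponding functions $P^c_z$ are correct. If they are correct at $i+1$, then by (S1) the variables $[z]^c$, and hence the functions $P^c_z$, are correct at $i$. Since $\mathit{Ok}^c$ holds eventually, they are correct everywhere.

The variables $[x]^c$ with $x\in X_H$ now have the same equations as $X_H$, and so the same values by (S2). Hence the output of $T$ equals $\theta(\nu_0)$. ∎

### 3.3 Number of States

**Proposition 2.** The system $T$ has at most $9Kn$ variables. If $S$ is acyclic, then so is $T$.

*Proof.* A group with $k$ variables contributes at most $4k$ variables per guess. The final stratum has at most $2n+2$ variables per guess. Including $\mathit{err}$, the total is at most $6Kn+2K+1\le9Kn$.

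Suppose that $S$ is acyclic. Within a copy in $Y_\gamma$, order the variables by their original stratum. Within one original stratum, put all $x^c$ before all $\bar x^c$, and follow the dependency order of $S$ in each part. Put the variables $\mathit{reach}^c_j$, $\mathit{over}^c_j$ and $\mathit{err}$ last. Then each variable depends only on itself and on earlier variables.

In $Y_{\ell+1}$, follow the dependency order of $S$. The variables $[x]^c$ and $[\neg x]^c$ do not depend on each other, because $x$ does not occur negated in $f_{x,a}$. ∎

It remains to choose the groups.

**Theorem 1.** Let $H>h\ge2$ and $e=\lceil(H-1)/(h-1)\rceil$. Every weak automaton with $n$ states and height $H$ has an equivalent weak automaton of height at most $h$ with at most

$$18n\cdot\min\bigl\{2^{n/(h-1)},\ (n+1)^{e-1}\bigr\}$$

states. If the given automaton is very weak, then so is the result.

*Proof.* By Lemma 1 and Propositions 1 and 2, any partition into at most $h-1$ groups gives an automaton of height at most $h$ with at most $18Kn$ states.

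Groups of at most $e$ strata give $K\le(n+1)^{e-1}$.

For the other bound, form the groups from the bottom up. Close a group when it contains more than $n/(h-1)$ variables, or when it reaches $X_{H-1}$. At most $h-2$ groups can exceed this size, so there are at most $h-1$ groups. The counted strata of each group contain at most $n/(h-1)$ variables. Since $k+1\le2^k$ for all $k\ge 0$, we get $K\le2^{n/(h-1)}$. ∎

## 4 Lower Bounds

We define a family of languages with small automata of large height. We then remove the strata of an arbitrary system for such a language one at a time, and show that they run out unless the system is large.

*Key Idea.* The recurring letters of a word determine a sequence of digits, and each digit determines which letters count toward the next. A single stratum is monotone, so it can increase only as often as it has variables. We fix $g$ digits to values at which it increases little. A few recurring letters then make it constant. Each digit is the size of a set, so these letters use up only a small part of the range of the later digits.

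### 4.1 The Languages

Fix $m,r\ge1$. A *node* is a tuple over $\{0,\dots,m\}$ of length at most $r-1$. The alphabet has a neutral letter $\bot$ and a letter $(\tau,k)$ for each node $\tau$ and each $k\in\{1,\dots,m\}$. We say that $(\tau,k)$ is *at* $\tau$.

The *digits* $d_1(\Delta),\dots,d_r(\Delta)$ of a set $\Delta$ of letters are defined recursively. The digit $d_j(\Delta)$ is the number of letters of $\Delta$ at the node $(d_1(\Delta),\dots,d_{j-1}(\Delta))$. Let

$$L_{m,r}=\{w\mid d_r(\mathrm{Inf}(w))\text{ is even}\}.$$

**Example 1.** Let $m=1$ and $r=2$, and identify each letter with its node. Start from the empty set and add the letters at $(0)$, at $()$ and at $(1)$, in this order. The digits run through $00,01,10,11$. The second step resets the second digit, because the letter at $(0)$ stops counting.

**Lemma 6.** The language $L_{m,r}$ is recognized by a very weak automaton with $2m(r+1)$ states and height at most $r+1$.

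*Proof.* For $j\le r$, stratum $j$ has variables $y_{j,1},\dots,y_{j,m}$. Let $D_j$ be the number of them that are true. On a letter $a$, the transition function of $y_{j,k}$ is

$$y_{j,k}\vee\bigl[a=((D_1,\dots,D_{j-1}),k)\bigr].$$

Let $d_1,\dots,d_r$ be the digits of $\mathrm{Inf}(w)$. By induction on $j$, eventually $y_{j,k}$ holds iff $((d_1,\dots,d_{j-1}),k)\in\mathrm{Inf}(w)$. In particular, eventually $D_j=d_j$.

Stratum $r+1$ has variables $z_1,\dots,z_m$ with transition functions $z_k\vee\neg y_{r,k}$. Once $y_{r,k}$ is false, it stays false. So exactly $d_r$ of the variables $z_k$ are false at position $0$, and the output function tests whether this number is even. The system is acyclic, and Lemma 1 applies. ∎

### 4.2 Removing a Stratum

For the maps $G_u$ of a first stratum, write $\mathrm{val}(u)=G_u(\emptyset)$. Monotonicity gives $\mathrm{val}(uv)\supseteq\mathrm{val}(u)$.

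**Lemma 7.** Let $\Lambda\subseteq A$ be sets of letters, let $u\in A^*$, and let $M=\max_{v\in A^*}|\mathrm{val}(v)|$. There is a word $P$ with the following properties.

1. The letters of $P$ are those of $u$ together with at most $M-|\mathrm{val}(u)|$ letters of $\Lambda$.
2. On every infinite concatenation of blocks $Pb$ with $b\in\Lambda$, the first stratum has the value $\mathrm{val}(P)$ at every block start.

*Proof.* Start with $P=u$. For every $b\in\Lambda$ we have

$$G_{Pb}(\mathrm{val}(P))=\mathrm{val}(PbP)\supseteq\mathrm{val}(P).$$

As long as the inclusion is strict for some $b$, replace $P$ by $PbP$. Each replacement adds at most one new letter and increases $|\mathrm{val}(P)|$. This proves termination and (1).

At termination, every block maps $\mathrm{val}(P)$ to itself. So there is a solution with this value at all block starts, and the least solution is contained in it. Conversely, every block begins with $P$, so the value at its start contains $\mathrm{val}(P)$. ∎

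**Proposition 3.** Let $h\ge2$, $g\ge0$ and $0\le\lambda<m$, and assume $(h-1)g\le r-1$. Every system with $h$ strata that recognizes $L_{m,r}$ has at least $(\lambda+1)(m-\lambda+1)^g$ variables.

Put $B=(m-\lambda+1)^g$. Suppose for contradiction that a system for $L_{m,r}$ has strata of sizes $N_1,\dots,N_h$ with sum less than $(\lambda+1)B$. Then

$$\sum_{j=1}^h\lfloor N_j/B\rfloor\le\lambda.\tag{2}$$

For a node $\tau$, let $\Lambda_\tau$ consist of $\bot$ and all letters at nodes that have $\tau$ as a prefix. We establish the following statement for $t=0,\dots,h-1$.

**Invariant 2.** There are a node $\tau$ of length $tg$, a set $\Gamma$ of letters, and a system over $\Lambda_\tau$ with strata of sizes $N_{t+1},\dots,N_h$, such that:

1. $\tau$ is a prefix of the digit sequence of $\Gamma$;
2. $\Gamma$ contains at most $\sum_{j\le t}\lfloor N_j/B\rfloor$ letters of $\Lambda_\tau\setminus\{\bot\}$;
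3. the system accepts $w$ iff $d_r(\Gamma\cup\mathrm{Inf}(w))$ is even.

*Intuitive Description.* The letters of $\Gamma$ have been forced to recur. They fix the first $tg$ digits, but they leave the later digits almost free. For $t=0$, take the empty node and $\Gamma=\emptyset$.

**Lemma 8.** If Invariant 2 holds for $t<h-1$, then it holds for $t+1$.

*Proof.* By part 2 and inequality (2), the set $\Gamma$ has at most $\lambda$ letters at each node $\rho$ with prefix $\tau$. For each such node, fix a chain

$$C_\rho^\lambda\subset C_\rho^{\lambda+1}\subset\dots\subset C_\rho^m$$

of sets of letters at $\rho$, such that $|C_\rho^c|=c$ and $C_\rho^\lambda$ contains all letters of $\Gamma$ at $\rho$.

For $\sigma=(c_1,\dots,c_g)\in\{\lambda,\dots,m\}^g$, the tuple $\tau\sigma$ is a node, because $(t+1)g\le r-1$. Put

$$\Pi_\sigma=\bigcup_{k=1}^g C^{c_k}_{\tau c_1\dots c_{k-1}}.$$

List these tuples in lexicographic order as $\sigma_1,\dots,\sigma_B$. For $0\le i\le B$, let

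$$A_i=\bigcup_{1\le i'\le i}\bigl(\Pi_{\sigma_{i'}}\cup\Lambda_{\tau\sigma_{i'}}\bigr)\subseteq\Lambda_\tau,\qquad M_i=\max_{v\in A_i^*}|\mathrm{val}(v)|,$$

where $\mathrm{val}$ refers to the first stratum of the current system. Then $0=M_0\le\dots\le M_B\le N_{t+1}$. Choose $i$ with

$$M_i-M_{i-1}\le\lfloor N_{t+1}/B\rfloor.$$

Let $\sigma=\sigma_i=(c_1,\dots,c_g)$ and $\tau'=\tau\sigma$.

Take a word over $A_{i-1}$ that attains $M_{i-1}$, and append all letters of $\Pi_\sigma$. The resulting word $u$ satisfies $|\mathrm{val}(u)|\ge M_{i-1}$. Apply Lemma 7 to $u$, with $A=A_i$ and $\Lambda=\Lambda_{\tau'}$, to obtain a word $P$. Then apply Lemma 2 to the substitution $b\mapsto Pb$. This gives a system over $\Lambda_{\tau'}$ without the first stratum.

Let $\Gamma'$ be $\Gamma$ together with the letters of $P$. We verify the three parts for $\tau'$ and $\Gamma'$.

1. The added letters lie in $\Lambda_\tau$, so they do not change the first $|\tau|$ digits. Consider a node $\rho=\tau c_1\dots c_{k-1}$ with $k\le g$. Every letter of $A_i$ at $\rho$ belongs to some $\Pi_{\sigma'}$, where $\sigma'\le\sigma$ and $\sigma'$ begins with $c_1,\dots,c_{k-1}$. The $k$-th entry of $\sigma'$ is then at most $c_k$, so the letter lies in $C_\rho^{c_k}$. The letters of $\Gamma$ at $\rho$ also lie in this set, and $P$ contains all of it. Thus $\Gamma'$ has exactly $c_k$ letters at $\rho$.
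2. The word $u$ contains no letter of $\Lambda_{\tau'}\setminus\{\bot\}$. By Lemma 7, the word $P$ contains at most $\lfloor N_{t+1}/B\rfloor$ such letters.
3. The letters that recur in the image of $w$ are exactly the letters of $P$ and those of $\mathrm{Inf}(w)$. ∎

*Proof of Proposition 3.* For $t=h-1$, Invariant 2 gives a system with one stratum. Let $\rho$ consist of the first $r-1$ digits of $\Gamma$. This node has prefix $\tau$, so $\Gamma$ has at most $\lambda<m$ letters at $\rho$. Choose a letter $b\notin\Gamma$ at $\rho$. Adding $b$ to $\Gamma$ increases the last digit by one. Hence, for every $u\in\Lambda_\tau^*$, exactly one of $u\bot^\omega$ and $ub^\omega$ is accepted.

Now choose $u$ with $|\mathrm{val}(u)|$ maximal. By (S3), all words that begin with $u$ have the valuation $\mathrm{val}(u)$ at position $0$. They therefore receive the same answer, which is a contradiction. ∎

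Lemmas 1 and 6 turn Proposition 3 into the following bounds.

**Theorem 2.** Let $h\ge2$.

1. For every $n\ge4$, there is a very weak automaton with at most $n$ states such that every equivalent weak automaton of height at most $h$ has at least $2^{\lfloor(n-4)/(2h-2)\rfloor}$ states.
2. For all $H>h$ and $m\ge1$, there is a very weak automaton with $2mH$ states and height at most $H$ such that every equivalent weak automaton of height at most $h$ has more than $(m/2)^{\lceil(H-1)/(h-1)\rceil}$ states.

*Proof.* In both cases take $g=\lfloor(r-1)/(h-1)\rfloor$. For (1), use $m=1$, $\lambda=0$ and $r=\lfloor n/2\rfloor-1$. For (2), use $r=H-1$ and $\lambda=\lfloor m/2\rfloor$. Then $g+1=\lceil(H-1)/(h-1)\rceil$, and both $\lambda+1$ and $m-\lambda+1$ exceed $m/2$. ∎

**Remark 1 (Three letters).** Both bounds hold over the alphabet $\{\mathtt a,\mathtt b,\#\}$ if the given automata may have three times as many states. Encode $\bot$ by $\#$, and encode $((\tau_1,\dots,\tau_j),k)$ by

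$$\#\,\mathtt a^k\mathtt b\,\mathtt a^{\tau_j}\mathtt b\cdots\mathtt a^{\tau_1}\mathtt b.$$

Modify the system of Lemma 6 as follows. Add to stratum $1$ a variable $s$ that holds iff the current letter is $\#$. Add to each stratum $j\le r$ variables $t_{j,0},\dots,t_{j,m}$. On a letter $a$, use the transition functions

$$
\begin{aligned}
t_{j,d}&:\ [a=\mathtt a]\wedge t_{j,d-1}\quad(d\ge1), &\qquad t_{1,0}&:\ [a=\mathtt b]\wedge s,\\
t_{j,0}&:\ [a=\mathtt b]\wedge t_{j-1,D_{j-1}}\quad(j\ge2), &\qquad y_{j,k}&:\ y_{j,k}\vee([a=\#]\wedge t_{j,k}),
\end{aligned}
$$

where $D_j$ still counts only the variables $y_{j,k}$.

Consider the encoding of a word $w$. By induction on $j$, eventually $t_{j,k}$ holds iff the remaining input begins with $\mathtt a^k\mathtt b\,\mathtt a^{d_{j-1}}\mathtt b\cdots\mathtt a^{d_1}\mathtt b\,\#$, and the variables $y_{j,k}$ have their former limit values. So the new system accepts the encoding iff $w\in L_{m,r}$. It is acyclic and has at most $3m(r+1)$ variables. By Lemma 2, every equivalent system yields a system for $L_{m,r}$ with the same strata.

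## 5 Büchi Automata and LTL

We now apply the results to Büchi automata and to formulas.

*Büchi Automata.* We use the following theorem of Kupferman and Vardi [8]. Given an alternating co-Büchi automaton with $n$ states, form the weak automaton with states $Q\times\{0,\dots,2n\}$, where $(q,j)$ is accepting iff $j$ is odd. The transition of $(q,j)$ is false if $q\in\alpha$ and $j$ is odd. Otherwise it is $\delta(q,a)$ with each state $q'$ replaced by $\bigvee_{j'\le j}(q',j')$. Then $(q,2n)$ accepts the same words as $q$.

Applying Theorem 1 to this automaton would give $2^{O(n^2)}$ states. We do better because its strata are nested.

**Theorem 3.** Every alternating Büchi or co-Büchi automaton with $n$ states has an equivalent weak automaton of height at most two with $O(n^2\cdot16^n)$ states. In the worst case, $2^{\Omega(n)}$ states are necessary.

*Proof.* Consider a co-Büchi automaton. Apply the proof of Lemma 1(1) to the weak automaton above, with the sets $Q\times\{j\}$ as strata.

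The transition of $(q,j)$ implies that of $(q,j+2)$. So whenever Eve wins from $(q,j)$ at some position, she also wins from $(q,j+2)$. At every position, the number of true variables is therefore nondecreasing along the even strata. It is nonincreasing along the odd strata, whose variables say that Adam wins. The same holds for the limit profile.

Use a single group. Its limit profile consists of two monotone sequences over $\{0,\dots,n\}$, each of length at most $n$. Thus $K\le\binom{2n}{n}^2\le16^n$ guesses suffice, and Propositions 1 and 2 give the upper bound.

For a Büchi automaton, apply this construction to its dual and negate the output function. The lower bound is Theorem 2(1), since a weak automaton can be read as a Büchi or a co-Büchi automaton. ∎

*LTL Formulas.* We use the translation of [5, 16]: a formula of $\Delta_h$ with $s$ distinct subformulas has an equivalent very weak automaton of height at most $h$ with $O(s)$ states.

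**Theorem 4.** For every $r\ge1$, there is an LTL formula with $O(r)$ distinct subformulas such that, for each $h\ge2$, every equivalent formula in $\Delta_h$ has $\Omega(2^{\lfloor(r-1)/(h-1)\rfloor})$ distinct subformulas.

*Proof.* Use propositions $p_1,\dots,p_r,t_1,\dots,t_r$. Encode the letter $(\tau,1)$ of $L_{1,r}$ by the set $\{t_{|\tau|+1}\}\cup\{p_k\mid\tau_k=1\}$, and encode $\bot$ by the empty set. Define

$$\psi_0=\mathit{true},\qquad\varphi_j=\mathbf F(t_j\wedge\psi_{j-1}),\qquad\psi_j=\psi_{j-1}\wedge(p_j\leftrightarrow\varphi_j).$$

The negation normal form of $\mathbf F\neg\varphi_r$ has $O(r)$ distinct subformulas. On an encoded word, induction on $j$ shows that eventually $\varphi_j$ holds iff $d_j=1$. Hence $\mathbf F\neg\varphi_r$ defines $L_{1,r}$ on encoded words. The claim follows from the cited translation, Lemma 1, and Proposition 3 with $m=1$ and $\lambda=0$. ∎

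**Remark 2.** Theorem 4 counts distinct subformulas, that is, it allows sharing. Our formulas have exponentially large syntax trees. The theorem therefore gives no lower bound when the input is measured by the size of its syntax tree.

## 6 Conclusion

We have determined the number of states needed to reduce the height of weak alternating automata. The bounds are tight up to a constant factor for all fixed source and target heights. For unbounded source height, they are tight up to a factor $O(n)$ and a factor of two in the exponent.

Two directions remain. In practice, it would be useful to generate only the guesses that can occur as limit profiles, and to evaluate the construction on specifications with regular operators. In theory, the exact base of the exponential for height two is open: Theorems 1 and 2 place it between $\sqrt2$ and $2$.
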